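\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\Hbar}{\ensuremath{\overline{\mathsf H}}}
\newcommand{\gJ}{\ensuremath{\mathcal J}}
\newcommand{\gR}{\ensuremath{\mathcal R}}
\newcommand{\gL}{\ensuremath{\mathcal L}}
\newcommand{\gH}{\ensuremath{\mathcal H}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\begin{document}

\title{Projective profinite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the finitely generated projective profinite semigroups.
  They are built from the empty semigroup by finitely many extensions
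  of two explicit kinds, subject only to a lifting condition on
  profinite groups. The same holds relative to the finite semigroups
  whose subgroups lie in a given pseudovariety. In the aperiodic case,
  projectivity amounts to equidivisibility together with openness of
  the multiplication. We also determine the finite subsemigroups of
  free profinite semigroups: they are the regular bands whose
  \gJ-order is linear and whose \gR- and \gL-orders are unambiguous.
\end{abstract}

\maketitle

\section{Introduction}

A profinite semigroup is \emph{projective} if every continuous
homomorphism from a profinite semigroup onto it splits. The finitely
generated ones are the retracts of the free profinite semigroups of
finite rank, which are central objects in the theory of finite
semigroups and regular languages. For that theory, and for the
terminology left undefined here, the reader may consult the
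books~\cite{Almeida:book,RS:qt}.

A retract of a free semigroup is free. The profinite situation is much
richer: finite chains of idempotents, finite left zero semigroups and
the group of $p$-adic integers are all projective. Two special cases
are understood. Projective profinite groups were characterized by
Gruenberg~\cite{Gruenberg}. Finite projective semigroups were
classified by Zelenyuk~\cite{Zelenyuk:2003,Zelenyuk:book}, in
connection with semigroups of ultrafilters. For the general case,
Rhodes and Steinberg~\cite{RS:2008} obtained two restrictions: the
closed subgroups of a free profinite semigroup are projective, and its
finite subsemigroups are bands. These works leave two problems which,
as far as we know, have remained open. Which profinite semigroups are
projective? Which finite bands embed in free profinite semigroups?

We solve the first problem for finitely generated semigroups
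(Sec.~\ref{sec:main}); the infinitely generated case is not addressed.
Theorem~\ref{t:main} shows that the projective ones are those obtained
from the empty semigroup by finitely many \emph{elementary
extensions}. Such an extension adjoins either one generator $q$
subject to a relation $q=eqf$, or a family of generators multiplied by
a partial Rees matrix rule. In the latter case the structure group
must be projective relative to the matrix entries. The theorem is
proved for every pseudovariety \Hbar\ of finite semigroups with
subgroups in a pseudovariety of groups~\pv H.

The proof also gives criteria that do not mention presentations. A
semigroup $S$ is \emph{equidivisible} if any two factorizations of an
element of $S$ have a common refinement. Levi~\cite{Levi} used this
property, with a length function, to characterize free semigroups. We
show that a finitely generated pro-aperiodic semigroup is projective
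among pro-aperiodic semigroups if and only if it is equidivisible and
its multiplication is an open mapping (Theorem~\ref{t:aperiodic}).
Theorem~\ref{t:intrinsic} is the counterpart for all finitely
generated profinite semigroups.

Our method comes from the paper of Almeida and Costa on equidivisible
pseudovarieties~\cite{AC:2017}, which in turn builds on the use of
expansions in~\cite{RS:2001}. There, equidivisibility is deduced from
the two-sided Karnofsky-Rhodes expansion, and is then used to show
that two factorizations of one element must pass in the same way
through each transition of a two-sided Cayley graph. Semigroups that
lift to that expansion are studied further in~\cite{AC:2023}. We apply
the same comparison at the point where a factorization leaves a
factorial subsemigroup. A retract need not have letters that can be
canceled, so the comparison determines this point only up to the
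action of a group. Transition edges show that the group is trivial.

The second problem is solved in Section~\ref{sec:finite}. The finite
subsemigroups of free profinite semigroups are described by three
conditions on Green's relations, and they turn out to be exactly the
subsemigroups of finite projective semigroups
(Theorem~\ref{t:finite-sub}).

\section{Preliminaries}

We use the following pseudovarieties:
\begin{itemize}
\item \pv S, of all finite semigroups;
\item \pv A, of the finite semigroups whose subgroups are trivial;
\item \Hbar, of the finite semigroups whose subgroups belong to the
  pseudovariety of groups \pv H.
\end{itemize}
Throughout, \pv H is arbitrary and $\pv V=\Hbar$. This includes the
cases $\pv V=\pv S$ and $\pv V=\pv A$. The free pro-\pv V semigroup on
a finite set $A$ is written \Om AV.

Semigroups may be empty. Homomorphisms between profinite semigroups
are continuous, and generation is meant topologically. We write $S^I$
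for $S$ with a new identity $I$ adjoined, and homomorphisms send $I$
to~$I$. For $W\subseteq S$, the set of finite nonempty products of
elements of $W$ is $W^+$, and $W^*=W^+\cup\{I\}$. The set $W$ is
\emph{factorial} if $x,y\in S$ and $xy\in W$ imply $x,y\in W$.

The following facts are standard. A compact zero-dimensional semigroup
is profinite, and it is pro-\pv V exactly when its closed subgroups
are pro-\pv H. In a profinite semigroup, Green's relations are closed
and \emph{stability} holds: if $x\leq_{\gR}y$ and $y\leq_{\gJ}x$ then
$x\mathrel{\gR}y$, and dually. A nonempty profinite semigroup has a
completely simple minimum ideal.

A pro-\pv V semigroup $P$ is \emph{\pv V-projective} if, for every
onto homomorphism $\alpha\colon T\to S$ of pro-\pv V semigroups, every
homomorphism $P\to S$ lifts through~$\alpha$. By taking pullbacks, it
suffices that $\alpha$ split whenever $S=P$. If $P$ is generated by
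the finite set $A$, then it is \pv V-projective if and only if it is a
retract of \Om AV. In that case we view $P$ as a closed subsemigroup
of \Om AV, with a retraction $r\colon\Om AV\to P$. \emph{Projective}
means \pv S-projective.

Equidivisibility of $S$ is usually stated as follows: if $uv=xy$ in
$S$, then there is $t\in S^I$ with either $ut=x$ and $v=ty$, or $xt=u$
and $y=tv$. This passes to $S^I$. By induction on $m+n$, any equality
$x_1\cdots x_m=y_1\cdots y_n$ in $S^I$ then has a \emph{common
refinement}: a sequence in $S^I$ that can be cut into consecutive
blocks with products $x_1,\ldots,x_m$, and also into consecutive
blocks with products $y_1,\ldots,y_n$.

Let $w\mapsto[w]$ be a homomorphism from $B^+$ onto a finite semigroup
$S$, with $B$ finite. Its \emph{two-sided Cayley graph} has vertex set
$S^I\times S^I$ and an edge labeled $b$ from $(s,[b]t)$ to $(s[b],t)$,
for all $s,t\in S^I$ and $b\in B$. A word $w$ labels a unique path
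from $(I,[w])$ to $([w],I)$. A \emph{transition edge} is one joining
different strongly connected components. Identify two words when they
have the same image in $S$ and their paths have the same transition
edges. The resulting quotient of $B^+$ is the \emph{two-sided
Karnofsky-Rhodes expansion} of~$S$.

\begin{Thm}\label{t:known}
  Let $A$ be a finite set.
  \begin{enumerate}
  \item The pseudovariety \pv V is closed under two-sided
    Karnofsky-Rhodes expansion, and \Om AV is equidivisible.
  \item The multiplication of \Om AV is open.
  \end{enumerate}
\end{Thm}

Part (1) is in~\cite[Secs.~3 and~4]{AC:2017}, since \pv V is closed
under Mal'cev product on the left with the locally trivial semigroups.
Part (2) is in~\cite{AC:2009}. It holds because the clopen subsets of
\Om AV are the closures of the \pv V-recognizable languages, which are
closed under concatenation~\cite{Straubing}.

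\section{Necessary conditions for projectivity}

\begin{Prop}\label{p:retract}
  A finitely generated \pv V-projective semigroup $P$ is equidivisible
  and has open multiplication. If\/ $\pv V=\pv S$, then moreover
  $\overline{K^+}$ is open for every clopen $K\subseteq P$.
\end{Prop}

\begin{proof}
  Given $uv=xy$ in $P$, apply $r$ to the element $t$ provided by
  equidivisibility of \Om AV. For clopen $K,L\subseteq P$ we have
  \[
    KL=P\cap r^{-1}(K)\,r^{-1}(L),\qquad
    \overline{K^+}=P\cap\overline{r^{-1}(K)^+},
  \]
  where the inclusions $\supseteq$ are obtained by applying $r$. The
  first set is open by Theorem~\ref{t:known}. If $\pv V=\pv S$, then
  $r^{-1}(K)$ is the closure of a regular language $R$, and
  $\overline{r^{-1}(K)^+}=\overline{R^+}$ is clopen.
\end{proof}

Call a profinite semigroup $P$ \emph{untwisted} if the following
holds: whenever $g$ lies in a subgroup of $P$, $x<_{\gJ}g$, and
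$x\in gxP^I\cup P^Ixg$, the element $g$ is idempotent. Pro-aperiodic
semigroups are untwisted. A nontrivial group with a zero adjoined is
equidivisible, but not untwisted.

\begin{Prop}\label{p:untwisted}
  Every \pv V-projective semigroup $P$ is untwisted.
\end{Prop}

\begin{proof}
  Let $g$ lie in a subgroup with identity $e$, and let $x<_{\gJ}g$. By
  symmetry we may assume that $x=gxy$ with $y\in P^I$. Then
  $ex=x=gxy$. Suppose that $g\neq e$, and choose an onto homomorphism
  $\varphi\colon P\to S\in\pv V$ with $\varphi(g)\ne\varphi(e)$ and
  $\varphi(x)<_{\gJ}\varphi(e)$. Lift $\varphi$ to a two-sided
  Karnofsky-Rhodes expansion of $S$, and let $e_0,g_0,x_0,y_0$ be
  words representing the images of $e,g,x,y$. The paths of $e_0x_0$
  and $g_0x_0y_0$ have the same transition edges.

  Let $R$ be the common \gR-class of $\varphi(e)$ and $\varphi(g)$.
  Let $w$ be the longest prefix of $x_0$ with $\varphi(e)[w]\in R$; it
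  is a proper prefix. Since $\varphi(g)\mathrel{\gL}\varphi(e)$,
  stability shows that $w$ is also the longest prefix of $x_0$ with
  $\varphi(g)[w]\in R$. First coordinates descend in the \gR-order
  along a path. Hence each of our two paths has exactly one edge at
  which the first coordinate leaves $R$, and this is a transition
  edge. Comparing sources, we get $\varphi(e)[w]=\varphi(g)[w]$. Take
  $s\in S^I$ with $\varphi(e)[w]s=\varphi(e)$. Then
  \[
    \varphi(g)=\varphi(g)\varphi(e)[w]s=\varphi(g)[w]s
    =\varphi(e)[w]s=\varphi(e),
  \]
  a contradiction.
\end{proof}

\section{Extension of partial homomorphisms}

Let $C$ be a closed factorial subset of a profinite semigroup $P$. A
\emph{partial homomorphism} from $C$ to a profinite semigroup $T$ is a
continuous mapping $\theta$ such that $\theta(xy)=\theta(x)\theta(y)$
whenever $xy\in C$. We say that $P$ has the \emph{\pv V-extension
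property} if every such $\theta$, with $T$ pro-\pv V, extends to a
homomorphism $\overline{C^+}\to T$.

\begin{Lemma}\label{l:factorial}
  Let $P$ be an equidivisible profinite semigroup with open
  multiplication, and let $C$ be a closed factorial subset.
  \begin{enumerate}
  \item The sets $C^+$ and $\overline{C^+}$ are factorial.
  \item Every partial homomorphism on $C$ extends to a multiplicative
    mapping on $C^+$.
  \item Every partial homomorphism from $C$ to a nonempty finite
    semigroup extends to one defined on a clopen factorial set.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (1) If $xy=c_1\cdots c_n$ with $c_i\in C$, then the terms of a
  common refinement lie in $C\cup\{I\}$, so $x,y\in C^+$. Let
  $xy\in\overline{C^+}$, and let $U$ and $U'$ be open neighborhoods of
  $x$ and $y$. The open set $UU'$ meets $C^+$, hence so do $U$
  and~$U'$.

  (2) Send $c_1\cdots c_n$ to $\theta(c_1)\cdots\theta(c_n)$. This
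  value does not change under refinement, so it is well defined.

  (3) Extend $\theta$ to a continuous mapping on $P$. The pairs
  $(x,y)$ with $\theta(xy)\ne\theta(x)\theta(y)$ form a clopen set.
  Since multiplication is open, the ideal generated by their products
  is clopen. It misses $C$, and its complement is the required set.
\end{proof}

\begin{Prop}\label{p:extension}
  Let $P$ be an equidivisible profinite semigroup with open
  multiplication. It has the \pv V-extension property in each of the
  following cases:
  \begin{enumerate}
  \item $P$ is finitely generated and \pv V-projective;
  \item $\overline{K^+}$ is open for every clopen $K\subseteq P$;
  \item $\pv V=\pv A$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  An extension to $\overline{C^+}$ is unique if it exists, so it is
  enough to treat finite $T\in\pv V$. By Lemma~\ref{l:factorial}(3),
  we may assume that $C$ is clopen.

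  (1) Choose a homomorphism $\mu\colon\Om AV\to T$ with
  $\mu(a)=\theta(r(a))$ for the letters $a\in r^{-1}(C)$. As $C$ is
  factorial, $\mu$ and $\theta\circ r$ agree on the words in
  $r^{-1}(C)$. These words are dense in that open set, so the
  restriction of $\mu$ to $P$ extends~$\theta$.

  For the other cases, extend $\theta$ multiplicatively to
  $C^*\to T^I$, and put
  \[
    L_t=\{x\in C^*\mid\theta(x)=t\},\qquad C_t=L_t\cap C.
  \]
  It suffices to show that each $L_t$ is the intersection of $C^*$
  with a clopen subset of $P^I$. Indeed, these clopen sets then
  partition $\overline{C^*}$. They define a continuous extension of
  $\theta$, which is multiplicative by density.

  (2) By Kleene's theorem, for $t\in T$ the set $L_t$ is obtained from
  the clopen sets $C_a$, $a\in T$, by finite unions, products and the
  operation $L\mapsto L^+$. These operations preserve the class of
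  open sets with open closure. Since the open sets $L_t$ are pairwise
  disjoint, we get $L_t=C^*\cap\overline{L_t}$.

  (3) We follow the proof of Sch\"utzenberger's
  theorem~\cite{Schutzenberger}. Let $\mathcal B$ be the Boolean
  algebra of intersections of $C^*$ with clopen subsets of $P^I$. It
  contains $L_I=\{I\}$ and the sets $C_a$. It is closed under
  products, because multiplication is open and $C^+$ is factorial. Let
  $t\in T$, and assume that $L_s\in\mathcal B$ whenever $s>_{\gJ}t$ in
  $T^I$. Below, $s$ ranges over these elements and $a,b$ range
  over~$T$. Put
  \begin{gather*}
    U=\bigcup_{sa\mathrel{\gR}t}L_sC_aC^*,\qquad
    U'=\bigcup_{as\mathrel{\gL}t}C^*C_aL_s,\\
    Z=\bigcup_{a\not\geq_{\gJ}t}C^*C_aC^*\ \cup
      \bigcup_{asb\not\geq_{\gJ}t}C^*C_aL_sC_bC^*.
  \end{gather*}
  Let $x=c_1\cdots c_n$ with $c_i\in C$. Clearly $x\in Z$ implies
  $\theta(x)\not\geq_{\gJ}t$. Conversely, if
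  $\theta(x)\not\geq_{\gJ}t$, take a shortest subproduct
  $c_i\cdots c_j$ with the same property. If $i=j$, then $x\in Z$.
  Otherwise its image is $as'b$, where $a=\theta(c_i)$,
  $b=\theta(c_j)$, and $as',s'b\geq_{\gJ}t$. If $s'\mathrel{\gJ}t$,
  then $as'\mathrel{\gL}s'$, and so
  $as'b\mathrel{\gL}s'b\geq_{\gJ}t$, which is false. Thus
  $s'>_{\gJ}t$ and again $x\in Z$.

  If $\theta(x)=t$, then the shortest prefix $c_1\cdots c_i$ whose
  image is \gJ-equivalent to $t$ shows that $x\in U$. Dually,
  $x\in U'$. If $x\in(U\cap U')\setminus Z$, then
  $\theta(x)\mathrel{\gH}t$ by stability, so $\theta(x)=t$ by
  aperiodicity. Hence $L_t=(U\cap U')\setminus Z\in\mathcal B$.
\end{proof}

\section{Elementary extensions}

Let $M$ be a closed subsemigroup of a pro-\pv V semigroup $N$. We call
$N$ a \emph{null extension} of $M$ if, for some idempotents
$e,f\in M^I$, it is obtained by freely adjoining to $M$ one generator
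$q$ subject to
\[
  q=eqf.
\]
That is, for every homomorphism $\mu$ from $M$ to a pro-\pv V
semigroup $T$ and every $t\in\mu(e)T\mu(f)$, there is a unique
homomorphism $N\to T$ that extends $\mu$ and sends $q$ to~$t$.

The second kind of extension requires more data. A \emph{junction
datum} over $M$ consists of:
\begin{itemize}
\item disjoint finite sets $X$ and $Y$, and idempotents $e_i\in M^I$
  for $i\in X$ and $f_j\in M^I$ for $j\in Y$;
\item a closed subset $E$ of the space of \emph{junctions}, which are
  the triples $(j,w,i)$ with $j\in Y$, $i\in X$ and $w\in f_jM^Ie_i$;
\item a pro-\pv H group $G$ and a continuous mapping $c\colon E\to G$
  with $1\in c(E)$.
\end{itemize}
Its \emph{graph} has vertex set $X\cup Y$ and edge set $E$, where
$(j,w,i)$ joins $j$ and~$i$. We call $N$ a \emph{regular extension} of
$M$ with this datum if it is obtained by freely adjoining to $M$ a
continuous family of generators $[i,g,j]$, indexed by
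$X\times G\times Y$, subject to
\begin{align}
  e_i\,[i,g,j]\,f_j&=[i,g,j],\label{eq:rel1}\\
  [i,g,j]\,w\,[k,h,l]&=[i,\,g\,c(j,w,k)\,h,\,l]
  \qquad\text{for }(j,w,k)\in E.\label{eq:rel2}
\end{align}
Thus homomorphisms from $N$ to a pro-\pv V semigroup $T$ correspond
bijectively to pairs formed by a homomorphism $\mu\colon M\to T$ and a
continuous mapping $\nu\colon X\times G\times Y\to T$ satisfying these
relations. Both kinds of extension exist for all choices of data: $M$
embeds in the semigroup so presented, as one sees by sending the new
generators to a zero adjoined to~$M$.

The datum is \emph{split} if the following holds. For every onto
homomorphism $\pi\colon\tilde G\to G$ of pro-\pv H groups and every
continuous $\tilde c\colon E\to\tilde G$ with $\pi\circ\tilde c=c$,
there are a homomorphism $\sigma\colon G\to\tilde G$ with
$\pi\circ\sigma=\mathrm{id}$ and elements $a_i,b_j\in\ker\pi$ such
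that
\begin{equation}\label{eq:split}
  \sigma(c(\varepsilon))=b_j\,\tilde c(\varepsilon)\,a_i
  \qquad\text{for all }\varepsilon=(j,w,i)\in E.
\end{equation}
This condition involves only the group $G$ and the labeled graph. An
\emph{elementary extension} is a null extension, or a regular
extension with split datum.

\begin{Example}\label{eg:split}
  (a) Suppose that the graph has no cycle, where two parallel edges
  count as a cycle. Then $E$ is finite, and \eqref{eq:split} can be
  solved edge by edge for any section $\sigma$. So the datum is split
  if and only if $G$ is a projective pro-\pv H group.

  (b) If $G$ is trivial, \pv H is nontrivial and $E$ is finite, then
  the datum is split only if there is no cycle. To see this, take for
  $\tilde G$ a nontrivial cyclic group, and let $\tilde c$ be
  nontrivial on exactly one edge of a cycle.

  (c) If $G$ is the free pro-\pv H group on a pointed space
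  $(E,\varepsilon_0)$ and $c$ is the canonical mapping, then the datum
  is split, with $a_i=1$ and $b_j=\tilde c(\varepsilon_0)^{-1}$.

  (d) If $\pv V=\pv A$, every datum is split.
\end{Example}

\begin{Prop}\label{p:sufficient}
  An elementary extension $N$ of a \pv V-projective semigroup $M$ is
  \pv V-projective.
\end{Prop}

\begin{proof}
  Let $\alpha\colon T\to N$ be an onto homomorphism with $T$
  pro-\pv V. Lift the inclusion of $M$ to $\mu\colon M\to T$. For a
  null extension, we get a section of $\alpha$ by sending $q$ to
  $\mu(e)t\mu(f)$, where $\alpha(t)=q$.

  For a regular extension, consider the compact sets
  \[
    Z_{ij}=\{(t,g)\in T\times G\mid
    t=\mu(e_i)t\mu(f_j),\ \alpha(t)=[i,g,j]\}.
  \]
  Each projects onto $G$. An edge $\varepsilon=(j,w,k)\in E$ defines
  products $Z_{ij}\times Z_{kl}\to Z_{il}$ by
  \[
    (t,g)*_\varepsilon(t',g')=(t\mu(w)t',\,g\,c(\varepsilon)\,g'),
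  \]
  and these products associate with each other. Fix
  $\varepsilon_0=(j_0,w_0,i_0)$ with $c(\varepsilon_0)=1$, and write
  $*$ for $*_{\varepsilon_0}$. Then $Z=Z_{i_0j_0}$ is a profinite
  semigroup under~$*$. Let $z$ be an idempotent of its minimum ideal.
  The second projection $\pi$ maps the profinite group
  $\tilde G=z*Z*z$ homomorphically onto $G$. This group is pro-\pv H,
  because $(t,g)\mapsto(t\mu(w_0),g)$ embeds it in $T\times G$.

  Choose $x_i\in Z_{ij_0}*z$ and $y_j\in z*Z_{i_0j}$ with second
  coordinate~$1$. For $\varepsilon=(j,w,i)\in E$, put
  $\tilde c(\varepsilon)=y_j*_\varepsilon x_i\in\tilde G$. This is a
  continuous lifting of $c$. Take $\sigma$, $a_i$ and $b_j$ as
  in~\eqref{eq:split}, and let $\nu(i,g,j)$ be the first coordinate of
  \[
    x_i*a_i*\sigma(g)*b_j*y_j\in Z_{ij}.
  \]
  The second coordinate is $g$, so $\alpha(\nu(i,g,j))=[i,g,j]$. The
  pair $(\mu,\nu)$ satisfies~\eqref{eq:rel1} by the definition of
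  $Z_{ij}$. It satisfies~\eqref{eq:rel2} because
  $b_j*y_j*_\varepsilon x_k*a_k=\sigma(c(\varepsilon))$ for
  $\varepsilon=(j,w,k)\in E$. Hence it defines a section of~$\alpha$.
\end{proof}

\begin{Prop}\label{p:split}
  Let $N$ be a regular extension of a finitely generated pro-\pv V
  semigroup $M$. If $N$ is \pv V-projective, then the datum is split.
\end{Prop}

\begin{proof}
  Let $K$ be a pro-\pv H group, and let $d$ be a continuous mapping
  from the space of all junctions to $K$. Let $T(K,d)$ be the disjoint
  union of $M$ and the space of tuples $(u,i,g,j,v)$ with $i\in X$,
  $j\in Y$, $g\in K$, $u\in M^Ie_i$ and $v\in f_jM^I$. Elements of $M$
  multiply such a tuple on the left through $u$ and on the right
  through $v$, and
  \[
    (u,i,g,j,v)(u',k,h,l,v')=(u,\,i,\,g\,d(j,vu',k)\,h,\,l,\,v').
  \]
  This is a profinite semigroup. Its subgroups embed in $M$ or in $K$,
  so it is pro-\pv V.

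  Let $\pi$ and $\tilde c$ be given. The space of junctions is
  metrizable and profinite, so it retracts onto its nonempty closed
  subset $E$. Hence $\tilde c$ extends to a continuous mapping
  $\tilde d$ on that space. Put $d=\pi\circ\tilde d$. The identity of
  $M$ and $[i,g,j]\mapsto(e_i,i,g,j,f_j)$ define a homomorphism
  $N\to T(G,d)$. Lift it through the onto homomorphism
  $T(\tilde G,\tilde d)\to T(G,d)$ induced by $\pi$. The lifting fixes
  $M$ and sends $[i,g,j]$ to some $(e_i,i,\tau(i,g,j),j,f_j)$, where
  $\tau$ is continuous and $\pi(\tau(i,g,j))=g$. By~\eqref{eq:rel2},
  \[
    \tau(i,g,j)\,\tilde c(\varepsilon)\,\tau(k,h,l)
    =\tau(i,g\,c(\varepsilon)\,h,l)
    \qquad\text{for }\varepsilon=(j,w,k)\in E.
  \]
  Fix $\varepsilon_0=(j_0,w_0,i_0)$ with $c(\varepsilon_0)=1$. The
  last formula shows that
  $\sigma(g)=\tau(i_0,g,j_0)\,\tilde c(\varepsilon_0)$ is a
  homomorphic section of $\pi$. It also gives~\eqref{eq:split}, with
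  $b_j=\tau(i_0,1,j)$ and $a_i=\tau(i,1,j_0)\,\tilde c(\varepsilon_0)$.
\end{proof}

\section{Factorizations leaving a factorial subsemigroup}

Let $M$ be a closed factorial subsemigroup of a profinite semigroup
$P$. A \gJ-class $J$ of $P$ is \emph{adjacent} to $M$ if it is maximal
among the \gJ-classes not contained in $M$. The set $M\cup J$ is then
closed and factorial.

\begin{Lemma}\label{l:generators}
  Suppose that $P$ is generated by a finite subset $A$. Then $M$ is
  generated by $A\cap M$, and
  \[
    P\setminus M=M^I(A\setminus M)P^I=P^I(A\setminus M)M^I.
  \]
  In particular, if $M\neq P$ then some \gJ-class is adjacent to $M$,
  and every such class meets $A$. If $P$ is \pv V-projective, then so
  is~$M$.
\end{Lemma}

\begin{proof}
  The set $\overline{(A\cap M)^+}\cup M^I(A\setminus M)P^I$ is closed
  and contains $A^+$, so it is $P$. Its first part is contained in $M$
  and its second part misses $M$. With the dual argument, this gives
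  all assertions except the last. For that one, apply the first
  assertion to the closed factorial subsemigroup $r^{-1}(M)$ of
  \Om AV. It is generated by a set of letters, hence free pro-\pv V,
  and $M$ is a retract of it.
\end{proof}

\begin{Lemma}\label{l:right-zero}
  Let $U$ be a profinite monoid with trivial subgroups, in which any
  two principal right ideals meet. Then there is $e\in U$ such that
  $ue=e$ for all $u\in U$.
\end{Lemma}

\begin{proof}
  The minimum ideal is a rectangular band with only one \gR-class. For
  $e$ in it, $ue$ is therefore \gH-equivalent, and so equal, to~$e$.
\end{proof}

For the rest of this section, $P$ is generated by a finite subset $A$,
is equidivisible and is untwisted, and $J$ is adjacent to~$M$.

\begin{Prop}\label{p:null}
  Suppose that $J$ is not regular, and let $q\in J$. Then
  $J\subseteq M^IqM^I$. There are idempotents $e,f\in M^I$ with
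  $q=eqf$ such that, for $u,v,u',v'\in M^I$,
  \[
    uqv=u'qv'\in J\quad\Longrightarrow\quad ue=u'e\text{ and }fv=fv'.
  \]
\end{Prop}

\begin{proof}
  In a factorization of an element of $J$, all terms lie in
  $M^I\cup J$. At least one lies in $J$, since $M$ is a subsemigroup.
  At most one does, since $J$ is not regular. This gives
  $J\subseteq M^IqM^I$.

  Multiply pairs in $M^I\times M^I$ by $(u,v)(a,b)=(ua,bv)$, and let
  $U$ be the closed submonoid of the pairs $(a,b)$ with $aqb=q$.
  Suppose that $uqv=u'qv'\in J$. A common refinement has a unique term
  $z$ in $J$, which must belong to the block of $q$ on both sides.
  Thus there are $a,b,a',b'\in M^I$ with
  \[
    q=azb=a'zb',\qquad ua=u'a',\qquad bv=b'v'.
  \]
  Write $z=sqt$ with $s,t\in M^I$. Then $n=(as,tb)$ and $n'=(a's,tb')$
  lie in $U$, and
  \begin{equation}\label{eq:null}
    (u,v)\,n=(u',v')\,n'.
  \end{equation}
  Taking $(u,v)$ and $(u',v')$ in $U$, we see that any two principal
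  right ideals of $U$ meet. If $(g,h)$ lies in a subgroup of $U$, then
  $q=gqh$, and $q$ is strictly \gJ-below $g$ and $h$ because $M$ is
  factorial. As $P$ is untwisted, $g$ and $h$ are idempotent. Let
  $(e,f)\in U$ be given by Lemma~\ref{l:right-zero}, and
  multiply~\eqref{eq:null} on the right by $(e,f)$.
\end{proof}

\begin{Prop}\label{p:regular}
  Suppose that $J$ is regular, and let $G$ be a maximal subgroup
  in~$J$. There are finite families $(p_i)_{i\in X}$ and
  $(q_j)_{j\in Y}$, respectively in the \gL-class and in the \gR-class
  of $G$, and idempotents $e_i,f_j\in M^I$ with $e_ip_i=p_i$ and
  $q_jf_j=q_j$, such that every element of $J$ has a unique expression
  \begin{equation}\label{eq:coordinates}
    u\,p_i\,g\,q_j\,v\qquad
    (i\in X,\ j\in Y,\ g\in G,\ u\in M^Ie_i,\ v\in f_jM^I).
  \end{equation}
\end{Prop}

\begin{proof}
  By Lemma~\ref{l:generators}, $J\subseteq M^I(A\cap J)P^I$. Choose a
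  minimal subset $\{x_i\mid i\in X\}$ of $A\cap J$ such that the sets
  $M^Ix_iP^I$ cover $J$. By minimality, $x_i\in M^Ix_kP^I$ implies
  $i=k$. Consider the closed submonoids
  \[
    U_i=\{a\in M^I\mid x_i\in ax_iP^I\}.
  \]
  Their subgroups are trivial, as $P$ is untwisted.

  Suppose that $ux_iy=u'x_{i'}y'$, with $u,u'\in M^I$ and
  $y,y'\in P^I$. Let $z$ be the first term outside $M^I$ in a common
  refinement. It belongs to the blocks of $x_i$ and of $x_{i'}$. Hence
  $z\in J$, and there are $a,a'\in M^I$ with
  \[
    x_i\in azP^I,\qquad x_{i'}\in a'zP^I,\qquad ua=u'a'.
  \]
  Take $k\in X$ and $s\in M^I$ with $z\in sx_kP^I$. Then $i=k=i'$, the
  elements $as$ and $a's$ lie in $U_i$, and $u(as)=u'(a's)$. Taking
  $u,u'\in U_i$, we see that Lemma~\ref{l:right-zero} applies to
  $U_i$. Let $e_i$ be the idempotent it provides. Then $e_ix_i=x_i$,
  and we have proved that
  \begin{equation}\label{eq:rows}
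    ux_iy=u'x_{i'}y'\quad\Longrightarrow\quad
    i=i'\text{ and }ue_i=u'e_i.
  \end{equation}
  Choose $p_i$ in the \gR-class of $x_i$ and the \gL-class of $G$.
  Define $Y$, $f_j$ and $q_j$ dually.

  Let $x\in J$. By~\eqref{eq:rows}, there is a unique pair $(u,i)$
  with $u\in M^Ie_i$ and $x\in up_iP^I$. Dually, there is a unique
  pair $(j,v)$ with $v\in f_jM^I$ and $x\in P^Iq_jv$. By stability,
  $up_i$ lies in the \gR-class of $x$ and the \gL-class of $G$, and
  dually for $q_jv$. By Green's Lemma, $g\mapsto up_igq_jv$ is a
  bijection from $G$ onto the \gH-class of~$x$.
\end{proof}

In the setting of Proposition~\ref{p:regular}, let $E$ be the closed
set of junctions $(j,w,i)$ such that $q_jwp_i\in J$, and put
$c(j,w,i)=q_jwp_i$. This element lies in $G$, by stability. If the
product of two elements $up_igq_jv$ and $u'p_khq_lv'$ of $J$ lies in
$J$, then $(j,vu',k)\in E$, and the expression~\eqref{eq:coordinates}
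of the product is
\begin{equation}\label{eq:product}
  u\,p_i\,\bigl(g\,c(j,vu',k)\,h\bigr)\,q_l\,v'.
\end{equation}
In particular, $E$ is nonempty. After multiplying one $q_j$ on the
left by an element of $G$, we have $1\in c(E)$. We call the result a
\emph{junction datum of $J$ over~$M$}.

\begin{Cor}\label{c:step}
  Suppose moreover that $P$ is pro-\pv V and has the \pv V-extension
  property, and let $N=\overline{(M\cup J)^+}$. If $J$ is not regular,
  then $N$ is a null extension of $M$. Otherwise $N$ is a regular
  extension of $M$, with any junction datum of $J$ over~$M$.
\end{Cor}

\begin{proof}
  Let $\mu\colon M\to T$ be a homomorphism, with $T$ pro-\pv V.

  Suppose that $J$ is not regular. In the notation of
  Proposition~\ref{p:null}, $N$ is generated by $M$ and $q$. Given
  $t\in\mu(e)T\mu(f)$, extend $\mu$ to $M\cup J$ by
  $\theta(uqv)=\mu(u)t\mu(v)$. That proposition shows that $\theta$ is
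  well defined. It respects all products lying in $M\cup J$, since no
  such product has both factors in~$J$.

  Suppose that $J$ is regular. The elements $[i,g,j]=p_igq_j$
  satisfy~\eqref{eq:rel1} and~\eqref{eq:rel2}, and together with $M$
  they generate $N$. Let $\nu$ be such that $(\mu,\nu)$ satisfies
  these relations. Using the expressions~\eqref{eq:coordinates},
  extend $\mu$ to $M\cup J$ by
  $\theta(up_igq_jv)=\mu(u)\nu(i,g,j)\mu(v)$. By~\eqref{eq:rel1}, we
  have $\theta([i,g,j])=\nu(i,g,j)$. Multiplication by an element of
  $M$ changes only $u$ or $v$. Together with~\eqref{eq:product}
  and~\eqref{eq:rel2}, this shows that $\theta$ respects all products
  lying in $M\cup J$.

  In both cases the graph of $\theta$ is compact, so $\theta$ is
  continuous. It is thus a partial homomorphism, and it extends
  to~$N$.
\end{proof}

\section{Characterization of projective profinite semigroups}
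\label{sec:main}

The preceding step can be iterated.

\begin{Lemma}\label{l:chain}
  Let $P$ be a pro-\pv V semigroup generated by $m$ elements. Suppose
  that $P$ is equidivisible and untwisted, and that it has open
  multiplication and the \pv V-extension property. Then there is a
  chain
  \begin{equation}\label{eq:chain}
    \emptyset=M_0\subset M_1\subset\cdots\subset M_n=P
  \end{equation}
  of closed factorial subsemigroups, with $n\le m$, in which each
  $M_{k+1}$ is either a null extension of $M_k$, or a regular
  extension of $M_k$ with any junction datum of some \gJ-class
  adjacent to~$M_k$.
\end{Lemma}

\begin{proof}
  If $M_k\ne P$, choose $J$ adjacent to $M_k$ and put
  $M_{k+1}=\overline{(M_k\cup J)^+}$. It is factorial by
  Lemma~\ref{l:factorial}(1), and it contains a generator outside
  $M_k$ by Lemma~\ref{l:generators}. Apply Corollary~\ref{c:step}.
\end{proof}

We can now prove the main theorem.

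\begin{Thm}\label{t:main}
  Let \pv H be a pseudovariety of groups and let $\pv V=\Hbar$. A
  finitely generated pro-\pv V semigroup $P$ is \pv V-projective if
  and only if it is obtained from the empty semigroup by finitely many
  elementary extensions. The number of extensions can be taken to be
  at most the number of generators of~$P$.
\end{Thm}

\begin{proof}
  Sufficiency follows from Proposition~\ref{p:sufficient}. Suppose
  that $P$ is \pv V-projective. By Propositions~\ref{p:retract},
  \ref{p:untwisted} and~\ref{p:extension}(1), Lemma~\ref{l:chain}
  applies. By Lemma~\ref{l:generators}, every term
  of~\eqref{eq:chain} is finitely generated and \pv V-projective.
  Hence the data of the regular extensions in that chain are split, by
  Proposition~\ref{p:split}.
\end{proof}

In the absence of groups, the first two necessary conditions that we
found are already sufficient.

\begin{Thm}\label{t:aperiodic}
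  A finitely generated pro-aperiodic semigroup is \pv A-projective if
  and only if it is equidivisible and its multiplication is open.
\end{Thm}

\begin{proof}
  Necessity is Proposition~\ref{p:retract}. Conversely, such a
  semigroup is untwisted, and it has the \pv A-extension property by
  Proposition~\ref{p:extension}(3). The extensions in
  Lemma~\ref{l:chain} are elementary by Example~\ref{eg:split}(d), so
  Theorem~\ref{t:main} applies.
\end{proof}

Openness cannot be omitted. The free pro-locally-trivial semigroup on
$\{a,b\}$ is equidivisible~\cite{AC:2017}, but in it the ideal
generated by the isolated point $b$ is not open.

\begin{Thm}\label{t:intrinsic}
  A finitely generated profinite semigroup $P$ is projective if and
  only if the following conditions hold:
  \begin{enumerate}
  \item $P$ is equidivisible;
  \item $KL$ and $\overline{K^+}$ are open for all clopen
    $K,L\subseteq P$;
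  \item $P$ is untwisted;
  \item every regular \gJ-class adjacent to a closed factorial
    subsemigroup $M$ has a split junction datum over~$M$.
  \end{enumerate}
  In that case all the junction data arising in \textup{(4)} are
  split.
\end{Thm}

\begin{proof}
  Let $P$ be projective. Conditions (1)--(3) hold by
  Propositions~\ref{p:retract} and~\ref{p:untwisted}. Let $J$ be
  regular and adjacent to $M$. By Lemmas~\ref{l:factorial}(1)
  and~\ref{l:generators}, $M$ is finitely generated and
  $\overline{(M\cup J)^+}$ is projective. Every junction datum of $J$
  over $M$ is therefore split, by Proposition~\ref{p:extension}(1),
  Corollary~\ref{c:step} and Proposition~\ref{p:split}.

  Conversely, (1) and (2) give the \pv S-extension property, by
  Proposition~\ref{p:extension}(2). By (3) Lemma~\ref{l:chain}
  applies, and by (4) its extensions are elementary.
\end{proof}

By Lemma~\ref{l:generators}, condition (4) concerns only finitely many
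pairs $(M,J)$, and only \gJ-classes of generators. For finite
semigroups we obtain another form of Zelenyuk's
classification~\cite{Zelenyuk:2003}.

\begin{Lemma}\label{l:linear}
  If a band $B$ is a subsemigroup of an equidivisible profinite
  semigroup, then the \gJ-classes of $B$ form a chain.
\end{Lemma}

\begin{proof}
  For $e,f\in B$, the equality $e\cdot f=ef\cdot ef$ gives $t$ with
  $f=tef$ or $e=eft$. As $ef$ is idempotent, we get $f=fef$ in the
  first case and $e=efe$ in the second.
\end{proof}

\begin{Cor}
  A finite semigroup is projective if and only if it is an
  equidivisible band and, for each \gJ-class $J$, the graph of a
  junction datum of $J$ over the set of elements strictly \gJ-above
  $J$ has no cycle.
\end{Cor}

\begin{proof}
  A finite projective semigroup is a band~\cite{RS:2008}. In a finite
  equidivisible band, the factorial subsemigroups are the upper
  segments of the chain of \gJ-classes. Apply
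  Theorem~\ref{t:intrinsic} and Example~\ref{eg:split}(a,b).
\end{proof}

\section{Finite subsemigroups of free profinite semigroups}
\label{sec:finite}

Fix a finite alphabet $A$ and put $F=\Om AS$. A finite subsemigroup of
$F$ need not be projective, and to describe these subsemigroups we
need a cancellation property of~$F$.

\begin{Lemma}\label{l:shorten}
  Let $u,u'\in F$ be \gJ-equivalent, and let $s,p\in F^I$ satisfy
  $sup=su'p$. Then $s'up'=s'u'p'$ for some suffix $s'$ of $s$ and some
  prefix $p'$ of $p$ which are both factors of $u$ in~$F^I$.
\end{Lemma}

\begin{proof}
  The clopen ideals of $F$ not containing $u$ form a directed family,
  whose union is the set of non-factors of $u$. By compactness, it
  suffices to find $s'$ and $p'$ outside a given such ideal $Z$. Write
  $Z$ as the preimage of an ideal under a homomorphism $\varphi$ onto
  a finite semigroup~$S$.

  Call a word \emph{critical} if it lies in $Z$ and none of its proper
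  factors does. Distinct occurrences of critical words in a word are
  never nested. At most $|S|$ of them straddle a given cut. Indeed,
  suppose that $l\cdot t$ and $l'\cdot t'$ do so, with
  $\varphi(l)=\varphi(l')$ and $|t|<|t'|$. Then $l't$ is a proper
  factor of $l't'$ lying in $Z$.

  In a word $w$, \emph{mark} the last letter of each occurrence of a
  critical word. Write $w=w_0a_1w_1\cdots a_kw_k$, where the $a_i$ are
  the marked letters. No $w_i$ lies in~$Z$.

  Take sequences of words $s_n,u_n,u'_n,p_n$ converging to $s,u,u',p$,
  with $u_n,u'_n\notin Z$. Let $s'_n$ be the part of $s_n$ after its
  last marked letter, and $p'_n$ the part of $p_n$ before its first
  marked letter; if there is no marked letter, take the whole word.
  Passing to a subsequence, we may assume that $s'_n$ and $p'_n$
  converge. Their limits $s'$ and $p'$ lie outside $Z$, and are a
  suffix of $s$ and a prefix of~$p$.

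  Let $\psi$ be any homomorphism from $F$ to a finite semigroup $T$.
  Associate to $w$ the word
  \[
    \rho(w)=\psi(w_0)\,a_1\,\psi(w_1)\cdots a_k\,\psi(w_k)
  \]
  over the alphabet $A\sqcup T^I$. As free groups are residually
  finite, there is a homomorphism $\gamma$ from the free monoid on
  this alphabet to a finite group which is injective on words of
  length at most $4|S|+1$. The critical words form a regular language,
  so a finite automaton computes $\gamma(\rho(w))$ from $w$. Hence
  $\gamma\circ\rho$ extends continuously to $F$, and for large $n$
  \begin{equation}\label{eq:records}
    \gamma(\rho(s_nu_np_n))=\gamma(\rho(s_nu'_np_n)).
  \end{equation}

  The marked letters of $s_nu_np_n$ are those of $s_n$, those of
  $p_n$, and at most $2|S|$ others, due to occurrences that straddle
  an end of $u_n$. Since occurrences are not nested, these other
  letters lie in $u_np'_n$. The same holds for $u'_n$. Therefore
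  \[
    \rho(s_nu_np_n)=\xi\beta\eta,\qquad
    \rho(s_nu'_np_n)=\xi\beta'\eta,
  \]
  where $\beta$ and $\beta'$ have length at most $4|S|+1$ and evaluate
  in $T$ to $\psi(s'_nu_np'_n)$ and $\psi(s'_nu'_np'_n)$. Canceling in
  the group, we deduce from~\eqref{eq:records} that $\beta=\beta'$. In
  the limit, $\psi(s'up')=\psi(s'u'p')$. As $\psi$ is arbitr'ary, the
  lemma follows.
\end{proof}

Le Saec, Pin and Weil~\cite{LPW} proved that every finite semigroup is
a quotient of a finite semigroup in which $xz=x$ implies $z^2=z$. This
implication therefore holds in~$F$.

\begin{Prop}\label{p:cancel}
  Let $u,u'\in F$ be \gR-equivalent and let $s,p\in F^I$. If
  $sup=su'p$, then $up=u'p$.
\end{Prop}

\begin{proof}
  By Lemma~\ref{l:shorten}, we may assume that $s$ is a factor of $u$.
  Apply equidivisibility to $s\cdot up=s\cdot u'p$. Interchanging $u$
  and $u'$ if necessary, we get $z\in F^I$ with $sz=s$ and $up=zu'p$.
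  Then $z$ is idempotent and $z\geq_{\gJ}s\geq_{\gJ}u$. Both $z$ and
  $u$ are prefixes of $up$, so they are \gR-comparable by
  equidivisibility. By stability, $u'\mathrel{\gR}u\leq_{\gR}z$. Hence
  $zu'=u'$.
\end{proof}

A band is \emph{regular} if its relations \gR\ and \gL\ are
congruences. A quasi-order is \emph{unambiguous} if any two elements
with a common lower bound are comparable.

The bands in the next lemma are of the kind used by
Zelenyuk~\cite{Zelenyuk:2003}; see also~\cite{HSZ}. Given nonempty
finite sets $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$, let $D$ be the
disjoint union of the \emph{levels}
\[
  D_k=(X_1\times\cdots\times X_k)\times(Y_1\times\cdots\times Y_k),
  \qquad 1\le k\le n.
\]
For sequences $x$ and $x'$, let $x\circ x'$ be $x$ followed by the
terms of $x'$ whose index exceeds the length of $x$. The product
$(x,y)(x',y')=(x\circ x',\,y'\circ y)$ makes $D$ a band.

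\begin{Lemma}\label{l:D}
  The band $D$ embeds in a finite projective semigroup.
\end{Lemma}

\begin{proof}
  Inserting constant coordinates embeds $D$ in the even levels of the
  band associated with the sequences $X_1,\{*\},X_2,\{*\},\ldots$ and
  $\{*\},Y_1,\{*\},Y_2,\ldots$ So assume that, for each $k$, one of
  $X_k$ and $Y_k$ is a singleton. We show by induction on $n$ that $D$
  is then projective.

  Let $M=D\setminus D_n$. Fix $e\in D_{n-1}$, or put $e=I$ if $n=1$.
  Then $eM^Ie=\{e\}$. Consider the junction datum over $M$ with
  $X=X_n$, $Y=Y_n$, all idempotents equal to $e$, trivial group, and
  $E$ the set of all junctions. Its graph is a star, so it is split.
  Let $N$ be the corresponding regular extension.

  Send $[i,1,j]$ to the element of $D_n$ obtained by appending $i$ and
  $j$ to the two components of $e$. This defines a homomorphism
  $N\to D$ fixing $M$. By~\eqref{eq:rel1} and~\eqref{eq:rel2}, every
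  element of $N\setminus M$ has the form $u[i,1,j]v$ with $u\in M^Ie$
  and $v\in eM^I$. The images of these expressions list the elements
  of $D_n$ without repetition. Hence $N\cong D$, and
  Proposition~\ref{p:sufficient} applies.
\end{proof}

\begin{Thm}\label{t:finite-sub}
  The following conditions on a finite semigroup $B$ are equivalent:
  \begin{enumerate}
  \item $B$ embeds in \Om AS for some finite set $A$;
  \item $B$ is a regular band whose \gJ-classes form a chain and whose
    \gR-order and \gL-order are unambiguous;
  \item $B$ embeds in a finite projective semigroup.
  \end{enumerate}
\end{Thm}

\begin{proof}
  The implication (3)$\Rightarrow$(1) is clear.

  (1)$\Rightarrow$(2). By~\cite{RS:2008}, $B$ is a band, and its
  \gJ-classes form a chain by Lemma~\ref{l:linear}. If $x=ux=vx$ in
  $B$, then equidivisibility gives $t\in F^I$ with $ut=v$ or $vt=u$.
  Hence $uv=v$ or $vu=u$, and the \gR-order of $B$ is unambiguous.

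  Let $u\mathrel{\gR}u'$ in $B$ and let $x\in B$. If $x\geq_{\gJ}u$,
  then $ux\mathrel{\gR}u\mathrel{\gR}u'\mathrel{\gR}u'x$. Otherwise
  $x\leq_{\gJ}u$, so $xux=x=xu'x$, and Proposition~\ref{p:cancel}
  gives $ux=u'x$. Thus the left congruence \gR\ is a congruence. The
  assertions about \gL\ are dual.

  (2)$\Rightarrow$(3). Number the \gJ-classes of $B$ from $1$ to $n$,
  starting at the top, and call these numbers \emph{levels}. In the
  band $X=B/\gR$, the level of a product is the maximum of the levels
  of its factors. Moreover, $xy=x$ whenever the level of $y$ is at
  most that of $x$, and the elements \gR-above a given one form a
  chain. Choose $e_j\in X$ of level $j$, and put $e_0=I$.

  For $x\in X$ of level $k$ and $1\le j\le k$, let $x_j$ be the
  \gR-greatest element of level at least $j$ that is \gR-above
  $e_{j-1}x$. Put $\chi(x)=(x_1,\ldots,x_k)$. We have
  \[
    e_{j-1}x=x_je_{j-1}x=x_jx=x_je_jx.
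  \]
  Hence $x=x_1\cdots x_ke_kx=x_1\cdots x_k$, and $\chi$ is injective.

  Let $y\in X$. For $j\le k$, the element $e_{j-1}x$ has level at
  least $j$ and is \gR-above $e_{j-1}xy$, so $(xy)_j=x_j$ by
  unambiguity. For $j>k$, up to the level of $y$, we have
  $e_{j-1}xy=e_{j-1}y$, so $(xy)_j=y_j$. Thus
  $\chi(xy)=\chi(x)\circ\chi(y)$.

  The dual construction applies to $Y=B/\gL$. An element of a band is
  determined by its \gR-class and its \gL-class. We therefore obtain
  an embedding of $B$ in the band $D$ with $X_k=X$ and $Y_k=Y$ for all
  $k$, and Lemma~\ref{l:D} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almeida:book}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1995.

\bibitem{AC:2009}
J.~Almeida and A.~Costa, \emph{Infinite-vertex free profinite
semigroupoids and symbolic dynamics}, J. Pure Appl. Algebra
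\textbf{213} (2009), 605--631.

\bibitem{AC:2017}
J.~Almeida and A.~Costa, \emph{Equidivisible pseudovarieties of
semigroups}, Publ. Math. Debrecen \textbf{90} (2017), 435--453.

\bibitem{AC:2023}
J.~Almeida and A.~Costa, \emph{Equidivisibility and profinite
coproduct}, Quaest. Math. \textbf{46} (2023).

\bibitem{Gruenberg}
K.~W. Gruenberg, \emph{Projective profinite groups}, J. London Math.
Soc. \textbf{42} (1967), 155--165.

\bibitem{HSZ}
N.~Hindman, D.~Strauss, and Y.~Zelenyuk, \emph{Large rectangular
semigroups in Stone-\v Cech compactifications}, Trans. Amer. Math.
Soc. \textbf{355} (2003), 2795--2812.

\bibitem{LPW}
B.~Le~Saec, J.-E. Pin, and P.~Weil, \emph{Semigroups with idempotent
stabilizers and applications to automata theory}, Internat. J. Algebra
Comput. \textbf{1} (1991), 291--314.

\bibitem{Levi}
F.~W. Levi, \emph{On semigroups}, Bull. Calcutta Math. Soc.
\textbf{36} (1944), 141--146.

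\bibitem{RS:2001}
J.~Rhodes and B.~Steinberg, \emph{Profinite semigroups, varieties,
expansions and the structure of relatively free profinite semigroups},
Internat. J. Algebra Comput. \textbf{11} (2001), 627--672.

\bibitem{RS:2008}
J.~Rhodes and B.~Steinberg, \emph{Closed subgroups of free profinite
monoids are projective profinite groups}, Bull. London Math. Soc.
\textbf{40} (2008), 375--383.

\bibitem{RS:qt}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite
semigroups}, Springer, New York, 2009.

\bibitem{Schutzenberger}
M.-P. Sch\"utzenberger, \emph{On finite monoids having only trivial
subgroups}, Inform. and Control \textbf{8} (1965), 190--194.

\bibitem{Straubing}
H.~Straubing, \emph{Aperiodic homomorphisms and the concatenation
product of recognizable sets}, J. Pure Appl. Algebra \textbf{15}
(1979), 319--327.

\bibitem{Zelenyuk:2003}
Y.~Zelenyuk, \emph{Weak projectives of finite semigroups}, J. Algebra
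\textbf{266} (2003), 77--86.

\bibitem{Zelenyuk:book}
Y.~Zelenyuk, \emph{Ultrafilters and topologies on groups}, de Gruyter,
Berlin, 2011.

\end{thebibliography}

\end{document}
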